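# The flip distance between triangulations: a faster algorithm and a matching lower bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Flip Distance problem asks whether one triangulation of a set of $n$ points in the plane can be turned into another by at most $k$ edge flips. Kanj, Sedgwick and Xia solved it in time $O(n+k\cdot c^k)$ with $c\le 2\cdot14^{11}$, and the best published bound is $O^*(16^k)$.

We give a deterministic algorithm that runs in time $O^*(3.75^k)$, and a variant that runs in time $O(n+4.5^k)$. We also prove that the problem can be solved in time $O^*(2^{o(k)})$ if and only if $\mathrm{FPT}=\mathrm{W}[1]$.

**Keywords:** Flip distance · Triangulations · Parameterized complexity · Lower bounds

## 1 Introduction

Let $\mathcal P$ be a set of $n$ points in the plane. A *triangulation* of $\mathcal P$ divides its convex hull into triangles whose vertices are the points of $\mathcal P$. When two adjacent triangles form a convex quadrilateral, a *flip* exchanges their common edge for the other diagonal. The *flip distance* between two triangulations is the least number of flips leading from one to the other, and Flip Distance asks whether it is at most a given $k$.

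The distance is always $O(n^2)$ [13], and this is tight [10]. Lubiw and Pathak [16] proved the problem NP-complete, and Pilz [20] proved it APX-hard. It remains NP-complete for simple polygons [3] and for convex polygons [7].

Kanj, Sedgwick and Xia [11] showed that the problem is fixed-parameter tractable, with running time $O(n+k\cdot c^k)$ for $c\le2\cdot14^{11}$. Feng, Li, Meng and Wang [9] lowered the base to $32$, and Aichholzer, Dorfer and Kobbe [2] recently obtained $O^*(16^k)$. (The $O^*$ notation hides factors polynomial in the input size.) For convex polygons, Li and Xia [14] gave an $O^*(3.82^k)$-time algorithm.

As for lower bounds, the conference version [12] of [11] states that the reduction of [16] excludes time $O^*(2^{o(k)})$ under the exponential-time hypothesis (ETH). That reduction starts from planar vertex cover, which has subexponential algorithms, and the statement does not appear in [11]. Moreover, a refutation of ETH has been announced [4], and recent work bases running-time lower bounds on $\mathrm{FPT}\ne\mathrm W[1]$ instead [17, 18]. Nothing in this paper depends on the status of ETH.

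In this paper we solve Flip Distance in time $O^*(3.75^k)$, and also in time $O(n+4.5^k)$. Unlike their predecessors, our algorithms use exponential space, and the polynomial hidden in the first bound has large degree. We then prove that time $O^*(2^{o(k)})$ is achievable if and only if $\mathrm{FPT}=\mathrm W[1]$. Thus a linear exponent is optimal under the standard assumption of parameterized complexity, and that assumption cannot be weakened.

Our algorithm meets in the middle. The obstacle is that earlier algorithms locate flips by searching from the edges on which the two triangulations differ, whereas half of a solution may consist of many pieces far from those edges. We show that the dependency graph of a solution can be cut so that both halves have few components. We then show that a connected piece with $m$ flips has at most $13^m$ descriptions. The dependency graph comes from [11], and our basic search refines those of [9, 2]. Encoding a flip sequence by local labels goes back to Sleator, Tarjan and Thurston [21].

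For the lower bound we reduce the search for an $N$-clique in a graph $G$ to an instance with $k=N^{O(1)}\log|G|$. The use of such parameter values is due to [1, 6]. From [16] we borrow three ideas: counting the moves of triangles along reflex chains, sharing the cost of unlocking a vertex, and repeating edges to simulate holes. The main new ingredient is a gadget that selects one of $M$ options with a number of flips only logarithmic in $M$.

## 2 Preliminaries

**Flips, triangulations, and flip distance.** We study the following problem.

> Flip Distance
> **Given:** Triangulations $T$ and $T'$ of $\mathcal P$.
> **Parameter:** $k$.
> **Question:** Is the flip distance between $T$ and $T'$ at most $k$?

A *solution* is a sequence of at most $k$ flips from $T$ to $T'$. It is *minimum* if no solution is shorter. An edge of $T$ that is not in $T'$ is *changed*. We may assume that there are between $1$ and $k$ changed edges.

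Two triangulations of $m$ points in general position that both contain a prescribed set of edges are joined by $O(m^2)$ flips that keep those edges [5]. Two triangulations of a convex $m$-gon are joined by $O(m)$ flips.

**Parameterized complexity.** Clique, parameterized by the clique size, is $\mathrm W[1]$-complete [8]. Satisfiability of a system of constraints of bounded arity, given by explicit tables, is in $\mathrm W[1]$ when the parameter is the number of variables and constraints [19]. As usual, $o(k)$ in an exponent means at most $k/\iota(k)$ for a computable, nondecreasing, unbounded function $\iota$.

**Graphs.** In a directed acyclic graph (DAG), $f\preceq f'$ means that there is a path, possibly empty, from $f$ to $f'$. An *ideal* is a set of nodes closed under predecessors, and a *filter* is a set closed under successors. The *components* of a set of nodes are the weakly connected components of the subgraph it induces.

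The vertices of a planar graph with $m\ge2$ vertices and maximum degree $3$ can be split into two parts of size at most $2m/3$ with $O(\sqrt m)$ edges between them [15]. There are $2^{O(m)}$ combinatorial plane triangulations with $m$ faces [22], and they can be listed in time $2^{O(m)}$.

## 3 Structural results

Fix a minimum solution $F$.

**Definition 1.** A *tile* is a triangle together with a maximal period during which it is present. The tiles present at the start are *initial*. Each flip *consumes* two tiles and *produces* two. The *exit* of a consumed tile is the edge whose flip consumes it. The DAG $D$ has the flips as nodes, with an arc $f\to f'$ when $f'$ consumes a tile produced by $f$.

All indegrees and outdegrees in $D$ are at most $2$. Reversing $F$ reverses $D$, so every statement below also applies backwards from $T'$. The first lemma is essentially from [11].

**Lemma 1.** *Every topological sorting of $D$ is a solution with the same tiles. Every component $K$ of $D$ flips a changed edge. The initial tiles consumed by $K$ are connected to one another across edges of $T$ that $K$ flips.*

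*Proof.* Two consecutive flips not joined by an arc consume four distinct tiles, all present before the first of them. They can therefore be exchanged. Any two topological sortings are related by such exchanges.

The tiles that successively cover a generic point are linked by flips, so different components work in regions with disjoint interiors. Perform $K$ first. Its region is then triangulated as in $T'$. If every edge of $T$ flipped by $K$ belonged to $T'$, we would be back at $T$, and $K$ could be omitted.

Finally, suppose that the initial tiles of $K$ fell into two classes with no flipped edge between them. Then no flip would ever involve both regions, and $K$ would be disconnected. ∎

In particular, performing an ideal $I$ yields a well-defined triangulation $T_I$. The other flips form a minimum solution from $T_I$ to $T'$.

**Lemma 2.** *Let $e$ be an edge of $T_I$, and let $f$ be the next flip of $e$. The tile on either side of $e$ is consumed by a flip $f'\preceq f$, and $f'=f$ if and only if its exit is $e$. Moreover, two tiles produced by the same flip do not both have their common edge as exit.*

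*Proof.* Until $e$ is flipped, each successive tile on one side of $e$ is produced by the flip that consumes the previous one. The last is consumed by $f$. This gives the first claim. If the second failed, a flip and its inverse could both be deleted from $F$. ∎

The next lemma lets us meet in the middle.

**Lemma 3.** *Let $K$ be a component of $D$, and let $s\ge1$ and $1\le j'\le|K|$ be integers. Then $K$ has an ideal $A$ and a filter $U$, each with at most $|K|/s+1$ components, such that*
$$A\cup U=K,\qquad |A\cap U|\le2s,\qquad j'\le|K\setminus U|\le j'+2s .$$

*Proof.* Start with $A=\emptyset$ and $U=K$. Repeat the following two steps while $|K\setminus U|<j'$.

1. If $A\cap U=\emptyset$, add to $A$ a set $Z(f)=\{f'\in U:f'\preceq f\}$, where $f\in U$ is chosen as follows. If some $f$ has $|Z(f)|\ge s$, take a minimal such $f$. It has at most two in-neighbors, so $|Z(f)|<2s$. Otherwise take an $f$ adjacent to $A$, or any $f$ if $A=\emptyset$.
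2. Delete from $U$ a minimal node $f$ of $A\cap U$. Since $A$ is an ideal, $f$ is minimal in $U$, so its component of $U$ breaks into at most two. Those with fewer than $s$ nodes are deleted from $U$ and added to $A$.

Throughout, $A$ is an ideal, $U$ is a filter, $A\cup U=K$, and $|A\cap U|\le 2s$. A round removes fewer than $2s$ nodes from $U$ and leaves only components of size at least $s$ in $U$.

Step 2 creates no component of $A$, because the sets it adds are connected and adjacent to $f\in A$. After the first round, step 1 can create a component only by adding at least $s$ nodes. The bounds follow. ∎

## 4 The algorithm

### 4.1 Overview of the algorithm

By trying all smaller values of the parameter, we may assume that $|F|=k$. We build a list of flip sequences starting from $T$ and a list starting from $T'$, and we look for two sequences with the same outcome. Each side finds its part of the cut in Lemma 3 by guessing one triangle, a *seed*, in each component and exploring from there. We describe the exploration nondeterministically and then count the possible guesses.

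### 4.2 The algorithm and its actions

Fix an ideal $A$, and call a tile *doomed* if a flip of $A$ consumes it. In the procedures below, $t_1$ and $t_2$ are the tiles produced by the latest flip, and $g$ is their common edge, which we call their *inner edge*. Each call guesses which of its cases applies. The procedures share a stack of tiles.

**Flip$(t,e)$.** Here $e$ is the exit of $t$. Let $t'$ be the tile across $e$.

- (a) The exit of $t'$ is $e$: flip $e$.
- (b) It is $e'\ne e$ (two choices): Flip$(t',e')$; Resume$(t,e)$.

**Resume$(t,e)$.** Here $e$ is the exit of $t$, and the tile across $e$ has just been produced. Let it be $t_1$.

- (a) The exit of $t_1$ is $e$: push $t_2$; flip $e$.
- (b) It is the edge $e'\notin\{e,g\}$: push $t_2$; Flip$(t_1,e')$; Resume$(t,e)$.
- (c) It is $g$, and $t_2$ has exit $e'\ne g$ (two choices): Flip$(t_2,e')$; Resume$(t_1,g)$; Resume$(t,e)$.

**Spread.** Name $t_1$ and $t_2$ by any fixed rule.

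- (a) $t_1$ is not doomed: push $t_2$.
- (b) $t_1$ is doomed with exit $e\ne g$ (two choices): push $t_2$; Flip$(t_1,e)$; Spread.
- (c) $t_1$ is doomed with exit $g$, and $t_2$ has exit $e\ne g$ (two choices): Flip$(t_2,e)$; Resume$(t_1,g)$; Spread.

**Pop.** Remove the top tile $t$ from the stack.

- (a) $t$ is already consumed or is not doomed: do nothing.
- (b) $t$ is doomed, and its exit $e$ is not its inner edge (two choices): Flip$(t,e)$; Spread.

These are combined into two actions.

**Explore$(t)$.** Guess the exit $e$ of $t$ (three choices). Call Flip$(t,e)$ and Spread. Then call Pop until the stack is empty.

**Remove$(e)$.** Fix a side of $e$. While the tile $t$ on that side has an exit $e'\ne e$ (two choices), call Flip$(t,e')$. Then call Flip$(t,e)$ for the current tile $t$ on that side. All pushes are ignored.

Order all segments lexicographically by their endpoints. For an integer $s$ to be chosen later, put $j=\lceil0.5153k\rceil$ and $b=\lfloor k/s\rfloor+1$.

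> **Algorithm 1.**
>
> 1. List all sequences obtained from $T$ as follows, using at most $j+4s$ flips.
>    - (i) Any number of times, Explore a fixed tile incident to the first changed edge that is present.
>    - (ii) Explore at most $b$ seeds, which are triangles of $T$.
>    - (iii) Delete at most $2s$ of the flips, keeping the sequence if it is still valid.
> 2. List all sequences obtained from $T'$ as follows, using at most $k-j$ flips.
>    - (i) Explore at most $b$ seeds, which are triangles of $T'$.
>    - (ii) Any number of times, take the first unmarked current edge that is not in $T$, and either mark it or Remove it. At most $j+2s$ edges may be marked.
> 3. Accept if two sequences, one from each list, have the same outcome and total length at most $k$.

### 4.3 The correctness and analysis of the algorithm

**Lemma 4.** *With correct guesses, Flip$(t,e)$, Resume$(t,e)$ and Remove$(e)$ perform exactly the outstanding flips $f'\preceq f$, where $f$ is the next flip of $e$. If $t$ is an initial tile consumed by an untouched component of $A$, then Explore$(t)$ performs exactly that component.*

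*Proof.* By Lemma 2, the cases of Flip and Resume are exhaustive. Every recursive call concerns either a flip strictly preceding $f$, or $f$ itself with fewer outstanding predecessors. The first claim follows by induction. Lemma 2 also shows that the cases of Spread are exhaustive.

For Pop we must show that a popped tile $t$ that is still present is not doomed with its inner edge as exit. The tile $t'$ across that edge either was found not to be doomed in case (a) of Spread, or was produced after $t$ was pushed. Before the next Pop begins, every produced tile is consumed, pushed, or found not to be doomed. All tiles pushed after $t$ have already been popped. So in both cases $t'$ is not doomed. By Lemma 2, the next flip of the inner edge is not in $A$.

When Explore ends, no tile that it has produced is both present and doomed. The flips performed are therefore closed under predecessors, and under successors within $A$. They also form a connected set. ∎

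A *script* is the tree of guesses made by an action, in which each Pop is attached to the call that pushed its tile. Scripts are defined without reference to the geometry. A script with $m$ flips has size $O(m)$, and we give it *weight* $13^{-m}$.

**Lemma 5.** *The scripts of Explore have total weight at most $0.825$. Those of Remove have total weight at most $11/78$.*

*Proof.* The numbers $x=1/13$, $\varphi=0.11$, $\rho=0.15$, $\sigma=2.5$ and $\pi=1.55$ satisfy
$$\begin{aligned}
\varphi&\ge x+2\varphi\rho, & \rho&\ge\pi x+\pi\varphi\rho+2\varphi\rho^2,\\
\sigma&\ge\pi+2\pi\varphi\sigma+2\varphi\rho\sigma,\qquad & \pi&\ge1+2\varphi\sigma .
\end{aligned}$$
The right-hand sides list the cases of Flip, Resume, Spread and Pop. By induction on the depth of a script, $\varphi,\rho,\sigma,\pi$ bound the total weights of these four procedures. Hence Explore has weight at most $3\varphi\sigma=0.825$, and Remove has weight at most $\varphi/(1-2\varphi)=11/78$. ∎

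There are $n^{O(b)}$ choices of seeds. The next lemma gives an alternative that is independent of $n$.

**Lemma 6.** *Let $A$ be an ideal of a component $K$ of $D$, and suppose that $A$ has at most $b$ components and $|K\setminus A|\le\ell$. Then seeds for the components of $A$ can be specified, as the exploration proceeds, using $2^{\ell/2}k^{O(b)}$ choices in total.*

*Proof.* Call a triangle of $T$ *known* if it is incident to a changed edge, has been consumed, or lies on a path used earlier. There are $O(k)$ known triangles. Take a shortest path, crossing only edges of $T$ flipped by $K$, from a known triangle to an initial tile of an unexplored component of $A$. Such a path exists by Lemma 1. Its last triangle is the next seed.

By minimality, no edge crossed by the path is changed or was crossed by an earlier path. Nor is it flipped by $A$, since by Lemma 2 both its triangles would then be consumed by one component of $A$. Each crossed edge is therefore removed and restored by flips of $K\setminus A$. No flip both removes an edge of $T$ and creates one, so the paths have total length at most $\ell/2$.

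A path is given by its start, its length, its first edge, and a binary choice at each later step. ∎

**Theorem 1.** *Flip Distance can be solved deterministically in time $O^*(3.75^k)$, and in time $O(n+4.5^k)$.*

*Proof.* Algorithm 1 accepts only if it has found a solution. Conversely, let $F$ be a minimum solution of length $k$. Order the components $C_1,C_2,\dots$ of $D$ by their first changed edges. Let $K=C_i$ be the first one at which the total size reaches $j$. Apply Lemma 3 with $j'=j-|C_1\cup\dots\cup C_{i-1}|$, and put
$$I=C_1\cup\dots\cup C_{i-1}\cup(K\setminus U).$$
This is an ideal with $j\le|I|\le j+2s$. We claim that both lists reach $T_I$.

By Lemma 4, step 1(i) can perform $C_1,\dots,C_{i-1}$, and step 1(ii) can perform $A$. Deleting $A\cap U$ in step 1(iii) leaves $I$.

In reversed time, step 2(i) can perform $U$. In step 2(ii), mark an edge if its next flip belongs to $I$, and Remove it otherwise. At most $|I|$ edges are marked, and only flips of $C_{i+1},C_{i+2},\dots$ are performed. As long as one of these flips is outstanding, Lemma 1 applied to the remaining solution provides an unmarked edge that is not in $T$. So this step also ends at $T_I$.

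We now count. Let $\Sigma$ be the number of choices of seeds on the side in question. By Lemma 5, the scripts of step 1(i) have total weight at most $\sum_{i\ge0}0.825^i<6$. Between two marks, those of step 2(ii) have total weight at most $1/(1-11/78)=78/67$. The two lists therefore have sizes
$$O\Big(\Sigma\cdot13^{\,j+4s}\sum_{i\le2s}\tbinom{j+4s}{i}\Big)\qquad\text{and}\qquad O\big(\Sigma\cdot13^{\,k-j}(78/67)^{\,j+2s}\big).$$
Both $13^{0.5153}$ and $13^{0.4847}(78/67)^{0.5153}$ are less than $3.7499$.

For the first bound, take $s=\lceil\gamma k\rceil$ for a sufficiently small constant $\gamma>0$, and try all seeds. Then $\Sigma=n^{O(1)}$, and the lists have size $O^*(3.75^k)$.

For the second bound, take $s=\lceil\sqrt k\rceil$. Apply Lemma 6 with $\ell=k-j$ forwards and $\ell=j+2s$ backwards. The lists have size at most $(3.75\cdot2^{0.5153/2})^{k+o(k)}=O(4.49^k)$.

It remains to spend only $k^{O(1)}$ time per entry. Scripts are derivation trees of a fixed grammar, so they can be counted by dynamic programming and generated with delay $k^{O(1)}$. Each is simulated and then undone, and it is discarded if it requests an impossible step. In $O(n)$ preprocessing time we orient $T$ and $T'$ with outdegree at most $5$. This gives constant-time membership tests for edges, and it gives the changed edges. An outcome is identified by its $O(k)$ edges that are not in $T$, so step 3 is done by sorting. ∎

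The proof applies unchanged to polygonal regions with holes, whose boundary edges are never flipped.

## 5 Optimality of the exponent

Subsections 5.1–5.4 reduce Clique to Flip Distance. Subsection 5.5 gives a reduction in the other direction.

The construction uses a bounded number of scales, each sufficiently small relative to all earlier choices. The requirements are sign conditions on polynomially many polynomials of bounded degree, so rational coordinates of polynomial length suffice.

### 5.1 Arms and schedules

**Lemma 7.** *Let $S$ be in general position, and replace each point by a nonempty cluster of points sufficiently close to it. Contracting the clusters maps every triangulation of the new set to a triangulation of $S$. Its triangles are the images of the triangles that meet three clusters. A flip changes the image by at most one flip.*

*Proof.* Three points from different clusters have the same orientation as their images. Hence the images of edges do not cross, and the nondegenerate images of triangles are empty. The triangles that degenerate have negligible total area. So the nondegenerate images cover the convex hull of $S$ except for an area smaller than any triangle of $S$, and they must form a triangulation. A flip replaces at most two of them. ∎

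**Lemma 8.** *Consider an instance on a point set in general position from whose convex hull disjoint convex holes have been removed. In time polynomial in its size and $k$, it can be turned into an equivalent instance without holes and with the same $k$.*

*Proof.* We repeat edges as in [16]. For each edge $vv'$ of a hole, add $k$ points close to $v$, inside the triangle spanned by $vv'$ and the centroid of the hole, and join them to $v'$. Complete the triangulation of each hole in the same way in $T$ and $T'$.

Solutions of the old instance remain valid. Conversely, $k$ flips leave one of the $k+1$ copies of each hole edge untouched. By Lemma 7 they contract to at most $k$ flips that preserve all hole edges. Discard the flips inside the holes. ∎

**Definition 2.** An *arm* on a point set $S$ has a *pivot* $u\in S$, an open half-plane $H$ whose boundary passes through $u$, an integer weight $\omega\ge2$, and an initial and a final *target* in $S\cap H$. Different arms have different pivots.

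A *configuration* gives each arm a target in its half-plane so that the segments from pivots to targets do not cross. A *hop* moves the target of one arm from $v$ to $v'$, where the triangle $uvv'$ has no point of $S$ in its interior. A *schedule* leads by hops, through configurations, from the initial targets to the final ones. Its *cost* is the total weight of its hops.

Suppose that $S$ is in general position and that the boundary of each half-plane contains only its pivot. Replace each pivot by $\omega+1$ points on a tiny, flat convex arc that runs along this boundary and bulges into $H$. Make their convex hull a hole, and call the $\omega$ edges along the arc *teeth*. The open half-plane outside a tooth contains exactly the clusters of the points of $S\cap H$. We use triangulations $T$ and $T'$ in which every tooth forms a triangle with the initial and the final target, respectively, of its arm.

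**Lemma 9.** *A solution with $k$ flips yields a schedule of cost at most $k$.*

*Proof.* Let the target of a tooth be the cluster containing the apex of its triangle. If a flip changes this target, its quadrilateral consists of the tooth and one point from each of two other clusters. Hence a flip changes the target of at most one tooth.

In each arm, follow a tooth whose target changes least often. By Lemma 7, applied with the holes triangulated arbitrarily, these targets form configurations and their changes are hops. The cost is at most the number of changes over all teeth, which is at most $k$. ∎

### 5.2 Three gadgets

A gadget has an origin and a basis $(a,b)$. We write $[\alpha,\beta]$ for the origin plus $\varepsilon(\alpha a+\beta b)$, where $\varepsilon$ is tiny. A direction given approximately is correct to within one degree in these coordinates.

Consider an arm with pivot $w$ and a nearby target $z$. To *aim* it at a distant point $q$, put $q'=q+\varepsilon(q-(w+z)/2)$. Let $H$ be the side of the line $wq'$ containing $z$, and add to $S$ a point $y$ on the segment $zq'$ near $z$. The thin triangle $wzq'$ is the *beam*, and $q$ will be the only point of $S$ inside it. Order the points of $H$ by angle about $w$ so that $y$ follows $z$. Then:

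$(*)$ *If the arm hops between $z$ and a point $v$ that follows $y$, then $v=q$.*

Indeed, $y$ is not inside the triangle $wzv$, so $v$ lies on the same side of the line $zy$ as $w$. This places $v$ in the beam.

- A **trigger** aimed at $q$ has pivot $w=[0,0]$, with $a$ pointing to $q$. Its other points are $z=[0,-1]$, $y\approx[1,-1]$, $y'=[5,-2]$ and $z'=[8,-3]$. Its initial target is $z$ and its final target is $z'$.
- A **lock** on the point $x=[0,0]$ is aimed at a point $q$ lying approximately in direction $2a+b$. It has $w=[3,1]$, $z=[-3,-3]$ and $y\approx[-1,-2]$. It starts and ends at $z$. Note that $x\notin H$.
- A **hood** on $x=[0,0]$ has pivot $[1,1]$ and half-plane $\beta<1$. It starts and ends at $[1,-1]$.

An arm *enters* $x$ if its target is $x$ and its pivot lies far away, approximately in direction $a$.

**Lemma 10.** *In every schedule the following hold.*

1. *A trigger makes at least two hops. If it makes exactly two, it visits $q$.*
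2. *If a locked point is entered at some moment, its lock makes at least two hops. If it makes exactly two, its target at that moment is $q$.*
3. *If a hooded point is entered, its hood makes at least two hops.*

*Proof.* (1) The triangle $wzz'$ contains $y$, so one hop is not enough. Let $v$ be the only intermediate target. If $v$ follows $y$, apply $(*)$. Otherwise $y'$ lies between $v$ and $z'$ in angle, so $v$ is on the same side of the line $y'z'$ as $w$. Then $v$ is inside the triangle with corners $w$, $y'$ and approximately $[-1,0]$, which contains no point of $S$.

(2) Every ray from $w$ into $H$ that does not follow $y$ meets the entering arm approximately between $[1,0]$ and $[5/3,0]$, before reaching any point of $S$. So at that moment the target of the lock follows $y$, and in particular it is not $z$. With only two hops, this target is reached directly from $z$, and $(*)$ applies.

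(3) The entering arm crosses the initial segment of the hood. ∎

### 5.3 The construction

Let $(G,N)$ be an instance of Clique, where $G=(V,E)$, $E\ne\emptyset$ and $N\le|V|$. For each $(i,j)\in\{1,\dots,N\}^2$, list the pairs $(v,v')$ with $vv'\in E$ if $i\ne j$, and the pairs $(v,v)$ if $i=j$. Repeat entries so that all lists have length $M=|V|^2$. The scales are $1\gg\eta\gg\delta\gg\varepsilon$.

**Frames.** Each pair $(i,j)$ has a *frame*, whose task is to select an entry of its list. We describe a frame centered at the origin. Let $c_0=(-1,1),c_1,c_2,c_3$ be the corners of $[-1,1]^2$ in clockwise order, with indices modulo $4$. Let $o_h$ be the midpoint of the side $c_hc_{h+1}$, and put
$$u_h=(1-\eta)o_h,\qquad m_h=(1-\eta/2)o_h,\qquad g_h=-c_h/2 .$$
The points $o_h,u_h,g_h$ belong to $S$, while $c_h$ and $m_h$ do not. For each $h$ we add the following.

- *Slider* $h$ is an arm with pivot $u_h$ that starts and ends at $o_h$. The boundary of its half-plane is parallel to $c_hc_{h+1}$.
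- Trigger $h$ has pivot $g_h+1.1(m_h-g_h)$ and is aimed at $g_h$.
- *Relay* $h$ is a lock on $g_h$, with $a$ pointing to trigger $h$. It is aimed at a new point $g_h+1.1(m_{h-1}-g_h)$.

Let $L_h(\tau)$ be the line $c_hc_{h+1}$ rotated clockwise about $o_h$ through $\arctan\tau$, and let $p_h(\tau)=L_{h-1}(\tau)\cap L_h(\tau)$. For small $\tau$ these points lie near $c_h$, on the circle with diameter $o_{h-1}o_h$.

*Bowl* $h$ contains the *leaves* $p_h(t\delta)$ for $1\le t\le M$. Bowls $0$ and $2$ also contain the *posts* $p_h((t+\frac12)\delta)$ for $0\le t\le M$, and a *leaf lock* on each leaf. These locks use the standard basis in bowl $0$ and its negative in bowl $2$. Behind bowl $h$ we add the *back point* $1.1c_h$, which is not part of the bowl.

The $N^2$ frames are translated to the centers $(-10r,20r)$ for $1\le r\le N^2$.

**Keys.** Let $R=10^4N^2$. At each of the two points $\pm R(2,1)$, place a tiny parabolic arc, perpendicular to $(2,1)$ and hollow towards the origin. This *key bowl* carries one *key* for each pair in $\{1,\dots,N\}\times V$. Keys alternate with posts at spacing $\Theta(\delta)$, with a post at either end. Each key has a hood whose basis is orthogonal, with $a$ pointing to the origin. The back points are $\pm(R+1)(2,1)$.

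Let $(v,v')$ be entry $t$ in the list of frame $(i,j)$. The lock on leaf $t$ of bowl $0$ is aimed at the key $(i,v)$ near $R(2,1)$. The lock on leaf $t$ of bowl $2$ is aimed at the key $(j,v')$ near $-R(2,1)$.

Enclose everything in a large triangle whose vertices avoid the lines $c_hc_{h+1}$ of all frames. Move each $o_h$ outwards by an amount much smaller than $\varepsilon$, leaving the lines $L_h$ fixed. Finally, perturb the points and half-planes into general position by still smaller amounts. The coordinates give three properties.

- **(P1)** The only points near a line $c_hc_{h+1}$ are $u_h$, $o_h$ and those of bowls $h$ and $h+1$.
- **(P2)** Any two points of bowl $h$ span a line within $30^\circ$ of the tangent to its circle at $c_h$. The extreme case is a leaf and the pivot of its lock, at angle $\arctan\frac12$. The tangent makes an angle of $45^\circ$ with the sides of the frame.
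- **(P3)** Each beam contains only the point at which it is aimed. The beams of triggers and relays have width $O(\varepsilon)$ and pass midway between some $u_h$ and $o_h$. The beam of a leaf lock leaves its bowl at about $18^\circ$ to the tangent, stays clear of everything else in the frames, and meets the key bowl almost perpendicularly.

**Weights.** Let $B=37N^2$, and let $W=\lambda N^6\lceil\log|V|\rceil$ for a sufficiently large integer constant $\lambda$. Each class of arms has a weight and a *quota* of hops.

| class | triggers | relays | sliders | leaf locks | hoods |
|---|---|---|---|---|---|
| weight | $B^4W$ | $B^3W$ | $B^2W$ | $BW$ | $W$ |
| quota | $8N^2$ | $8N^2$ | $12N^2$ | $4N^2$ | $4N$ |

Let $k_0$ be the sum of weight times quota over the five classes, and put $k=k_0+W-1$. Thus $k=N^{O(1)}\log|V|$.

**Triangulations.** Replace the pivots by holes and join the teeth to their targets as in Subsection 5.1. The *rim* of a bowl consists of its posts, or of its leaves if it has no posts. Triangulate the convex polygon spanned by each rim by repeated halving, and join every rim point to the back point.

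The triangle formed by two consecutive posts and the back point is a *pocket*. It contains one leaf or key together with its gadget. Rim polygons and pockets are triangulated identically in $T$ and $T'$. Complete both triangulations arbitrarily.

### 5.4 The correctness of the construction

**Lemma 11.** *Suppose that the triggers and relays of a frame make two hops each. Then each slider makes at least three hops. If each makes exactly three, then for some $t$ both leaf $t$ of bowl $0$ and leaf $t$ of bowl $2$ are entered.*

*Proof.* By Lemma 10 there is a *moment $h$* at which trigger $h$ and relay $h$ both point to their aims. Their segments then pass within $O(\varepsilon)$ of $m_h$ and $m_{h-1}$.

Consider slider $0$, with $u_0=(0,1-\eta)$ and $o_0=(0,1)$. At moment $0$, the segment of trigger $0$ has slope about $-3$. It crosses $u_0o_0$, and it meets the boundary of the slider's half-plane about $\eta/6$ to the right of $u_0$. Hence the slider's target $v$ is strictly to the left of the line $u_0o_0$. Symmetrically, at moment $1$ relay $1$ forces its target $v'$ to be strictly to the right. The slider starts and ends at $o_0$, so it makes at least three hops.

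If it makes exactly three, it hops directly between $v$ and $v'$. Since $o_0$ is not inside the triangle $u_0vv'$, the segment $vv'$ crosses $u_0o_0$. Both endpoints are higher than $u_0$, so one of them is within $O(\eta)$ of the line $c_0c_1$. By (P1) it lies in bowl $0$ or bowl $1$. The segment then has slope $O(\eta)$, and (P1) applies to the other endpoint as well. Thus $v$ is in bowl $0$ and $v'$ is in bowl $1$.

By symmetry, slider $h$ has a target $v_h$ in bowl $h$ at moment $h$, and a target $v'_h$ in bowl $h+1$ at moment $h+1$. Order each bowl clockwise along its tangent. Give leaf $t$ rank $t$, and give every other point the half-integer rank that describes its position among the leaves. We claim that
$$\operatorname{rank}v_h\le\operatorname{rank}v'_h\le\operatorname{rank}v_{h+1}.$$

Suppose that the first inequality fails. Then $\operatorname{rank}v'_h\le t\le\operatorname{rank}v_h$ for some integer $t$, with at least one strict inequality. By (P2), both points lie on $L_h(t\delta)$ or on its outer side, and one of them lies at distance $\Omega(\varepsilon)$ from it. The triangle $u_hv_hv'_h$ then contains $o_h$, a contradiction.

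If the second inequality fails, then by (P2) sliders $h$ and $h+1$ cross at moment $h+1$. This proves the claim.

Going around the frame, we see that all eight ranks are equal. Bowl $1$ contains only leaves, so the common rank is an integer $t$. Sliders $0$ and $2$ enter the required leaves. ∎

**Lemma 12.** *The flip distance between $T$ and $T'$ is at most $k$ if and only if $G$ has an $N$-clique.*

*Proof.* Suppose that the distance is at most $k$, and take the schedule given by Lemma 9. The weight of each class is at least $W$ plus the cost of all later quotas. So if all earlier classes meet their quotas exactly, a class cannot exceed its own.

Apply this observation to the classes in order, using Lemmas 10 and 11. Every trigger and every relay makes two hops, and every slider makes three. In each frame, the two leaves of one list entry are entered. Their locks make two hops each, and hence enter their keys. Finally, the quota of the hoods allows at most $2N$ keys to be entered.

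For every $i$, some key $(i,v_i)$ in the first key bowl is entered. For every $j$, some key $(j,v'_j)$ in the second is entered. These are therefore the only keys entered, and $(v_i,v'_j)$ is in the list of frame $(i,j)$ for all $i$ and $j$. It follows that $v_i=v'_i$ and that $v_1,\dots,v_N$ form a clique.

Conversely, a clique selects $2N$ keys and one entry in each frame. Let the hoods of the selected keys hop to those keys. Then treat the frames one at a time, using the leaves of the selected entry.

1. The two leaf locks hop to their keys.
2. Sliders $3$ and $0$ hop to the leaf in bowl $0$, and sliders $1$ and $2$ hop to the leaf in bowl $2$.
3. For $h=0$ and then $h=2$: relay $h$ hops to its aim, trigger $h$ hops to $g_h$ and on to its final target, and the relay returns.
4. Each slider hops to the leaf at the other end of its side. Step 3 is repeated for $h=1$ and $h=3$.
5. The sliders return, and then the leaf locks return.

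At the end the hoods return. This schedule has $O(N^2)$ hops and costs $k_0$.

Each hop triangle is empty and is crossed by no other arm. Indeed, a lock pointing to its aim avoids the rays from $x$ in directions $a$ and $-b$, which are the directions from which arms arrive. Trigger $h$ and relay $h$ avoid the sliders that point into bowl $h$, and they do not come near the other two sides. The segment between equally numbered leaves of adjacent bowls passes just inside the displaced point $o_h$. The remaining cases follow from (P1)–(P3) and the coordinates in Subsection 5.2.

We now realize the schedule by flips. In each rim, *retain* the two ends, together with the selected leaf or the posts of the selected pockets. The paths in the halving triangulations that lead to retained points form convex polygons with $O(N^2\log|V|)$ vertices in total. With that many flips we make the convex hull of the retained points of each rim a union of triangles.

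Freeze every triangle spanned by a back point and two consecutive retained points, unless it is a selected pocket. No hop triangle overlaps a frozen triangle. Also treat the hole of each arm, together with the triangles on its teeth, as a single triangle. Only $O(N^2)$ points remain.

Before a hop from $v$ to $v'$, let $u$ be the end of the arm's arc on the side of $v'$. By the bound quoted in Section 2, $O(N^4)$ flips create the triangle $uvv'$ while preserving the frozen triangles and those of the arms. Then $\omega$ flips transfer the teeth to $v'$ one at a time.

After the last hop, $O(N^4)$ flips adjust the unfrozen part to agree with $T'$, and we undo the flips made in the rims. The total is $k_0+O(N^6+N^2\log|V|)\le k$. ∎

### 5.5 The converse

We now describe a solution by a bounded number of short words that can be checked a few at a time. Naming its vertices one by one would take too many bits. The next lemma avoids this.

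**Lemma 13.** *Let $\Gamma$ be a combinatorial plane triangulation with $m$ faces, and let $S$ be a point set. In time $O^*(2^{O(m+|S|)})$ one can list a family of injective partial maps from the vertices of $\Gamma$ to $S$ with the following property. For every plane straight-line drawing of $\Gamma$, the family contains the map that sends each inner vertex drawn at a point of $S$ to that point.*

*Proof.* Split the set of bounded faces recursively, using separators in the dual graph. A vertex is *inside* a piece $X$ if all its faces belong to $X$. Let $S_X$ be the set of points of $S$ at which vertices inside $X$ are drawn, so that $|S_X|\le3|X|$. Guess $S_X$ for the top piece.

Suppose that $S_X$ is known and that $X$ splits into $X_1$ and $X_2$. For each vertex inside $X$ that lies on the cut, guess its image, if it has one. For each boundary edge of $X_1$, guess the set of remaining points of $S_X$ from which a ray in a fixed generic direction hits that edge. This set is cut out by three half-planes, so there are $|X|^{O(1)}$ choices. A remaining point belongs to $S_{X_1}$ if it lies in an odd number of these sets, and to $S_{X_2}$ otherwise.

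Every inner vertex eventually lies on a cut, so the guesses determine the map. An edge cut in a piece $Y$ bounds $O(\log|Y|)$ smaller pieces. The number of bits guessed is therefore
$$|S|+\sum_Y O\big(\sqrt{|Y|}\log^2|Y|\big)=O(m+|S|),$$
because the pieces with size in $[(3/2)^i,(3/2)^{i+1})$ are pairwise disjoint for each $i$. ∎

**Lemma 14.** *For every $N$, an instance of Flip Distance can be turned into an equivalent system of $N^{O(1)}$ variables and constraints of bounded arity, with explicit tables, in time $O^*(N^{O(1)}2^{O(k/N)})$. All hidden constants are independent of $N$.*

*Proof.* Let $d=\lceil k/N\rceil$. Add to the dual graph of $T$ a path through the at most $2k$ triangles that are not in $T'$. A *group* is the set of vertices of the triangles on a walk of at most $d$ steps in this graph. There are $n2^{O(d)}$ groups, each of size $O(d)$.

By Lemma 1, the at most $2k$ initial tiles consumed by a minimum solution are connected in this graph, so $4N$ groups cover their vertices. We use group variables $V_1,\dots,V_{6N}$, of which $2N$ are fixed so as to cover the added path.

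Fix integers $k_1,\dots,k_N\le d$ with sum $k$, and cut the solution into consecutive *slabs* of at most $k_i$ flips. Consider the tiles that a slab consumes but does not produce. Extend them to a triangulation $\Gamma$ of their vertices and three enclosing points. The *pattern* of the slab consists of the combinatorial type of $\Gamma$, with those faces marked, and the flips of the slab up to reordering.

There are $2^{O(d)}$ patterns. To see this, label each tile by its exit in the slab, if it has one. The flips are recovered by repeatedly flipping the first edge that is the exit of both its tiles, and reading the labels of the two new tiles.

The other variables are:

- the pattern of each slab $i$, with at most $k_i$ flips;
- for each slab $i$ and each $p$, a partial map $\mu_{i,p}$ from its pattern to $V_p$, taken from Lemma 13;
- for $0\le i\le N$ and each triple $(p,q,r)$, the set $X_i^{pqr}$ of triangles that are present after slab $i$ and have all their vertices in $V_p\cup V_q\cup V_r$.

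Given the three groups, Lemma 13 applied to all triangulations with $O(d)$ faces lists $2^{O(d)}$ candidates for $X_i^{pqr}$. The constraints are as follows.

1. The maps $\mu_{i,p}$ and $\mu_{i,q}$ agree where both are defined. A vertex that $\mu_{i,p}$ sends into $V_q$ is in the domain of $\mu_{i,q}$.
2. Every vertex of a marked face is in some domain. This is checked with auxiliary variables holding partial unions of the domains.
3. For any four maps of a slab, each flip whose vertices they cover is mapped to the exchange of the diagonals of a convex quadrilateral.
4. The images of the marked faces covered by $\mu_{i,p},\mu_{i,q},\mu_{i,r}$ belong to $X_{i-1}^{pqr}$. The set $X_i^{pqr}$ is obtained by removing them and adding the images of the covered faces that the slab produces and does not consume.
5. The sets $X_0^{pqr}$ and $X_N^{pqr}$ are those determined by $T$ and $T'$.

A minimum solution satisfies these constraints. Conversely, constraints 1 and 2 combine the maps of a slab into a single injective map. By constraints 3–5 and induction on $i$, the slabs can be performed starting from $T$, and the sets $X_i^{pqr}$ describe the outcomes. The last outcome agrees with $T'$ on all triangles spanned by $\bigcup_pV_p$. Its other triangles are untouched triangles of $T$, and these belong to $T'$ by the choice of the fixed groups. ∎

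**Theorem 2.** *Flip Distance can be solved in time $O^*(2^{o(k)})$ if and only if $\mathrm{FPT}=\mathrm W[1]$.*

*Proof.* Suppose that it can be solved in time $O^*(2^{k/\iota(k)})$. Lemmas 12 and 8 turn an instance $(G,N)$ of Clique, in polynomial time, into an equivalent instance on a point set with $k\le g(N)\log|V|$, where $g$ is a polynomial. If $\iota(k)\ge g(N)$, the running time is polynomial in $|V|$. Otherwise $k$ is bounded by a computable function of $N$. Hence Clique is fixed-parameter tractable.

Conversely, suppose that $\mathrm{FPT}=\mathrm W[1]$. Then the system of Lemma 14 can be built and solved in time $O^*(h(N)2^{O(k/N)})$ for a computable function $h$, which we may take to be increasing and time-constructible. For large $k$, choose the largest $N$ with $h(N)\le k$. The running time is $O^*(2^{o(k)})$. ∎

## 6 Concluding remarks

We have shown that Flip Distance can be solved in time $O^*(3.75^k)$, and that its optimal dependence on $k$ is not $2^{o(k)}$ unless $\mathrm{FPT}=\mathrm W[1]$. Several questions remain open.

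- We have not determined the best base. Theorem 2 does not exclude running times $(1+\gamma)^kn^{O_\gamma(1)}$ for every $\gamma>0$.
- Can the bounds of Theorem 1 be achieved in polynomial space?
- Our hard instances use holes or interior points. Does Theorem 2 hold for simple polygons?
- Labeled triangulated graphs, which are also studied in [11], are not covered here. In that setting, whether a flip is admissible depends on edges outside its quadrilateral.
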